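\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\aug}{aug}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
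\newtheorem{example}[lemma]{Example}

\begin{document}
\title[The non-abelian Iwasawa formula for positive $\mu$]{On the failure of the non-abelian Iwasawa formula for $\Z_p$-extensions with positive $\mu$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\infty/K$ be a $\Z_p$-extension of a number field, and let $G_n$ be the Galois group of the $p$-class field tower of its $n$-th layer. Ozaki showed that if the $\mu$-invariant vanishes, then the order of every lower central factor of $G_n$ obeys an Iwasawa-type formula. We prove that this does not extend to $\mu>0$. For each $i\ge 3$ and each prime $p>i$ we construct $\Z_p$-extensions in which the $p$-exponent of the order of the $i$-th factor is an explicit polynomial in $p^n$ plus a periodic term of prescribed period.

The arithmetic input is a realisation theorem which determines $G_n$, up to any fixed nilpotency class, in all layers at once. We also determine the leading term of the growth for an arbitrary $\Z_p$-extension.
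\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and let $K_\infty/K$ be a $\Z_p$-extension of a number field, with layers $K_n$. By a theorem of Iwasawa \cite{Iw59}, the $p$-class group of $K_n$ has order $p^{e_n}$ with
\begin{equation}\label{eq:iwasawa} e_n=\mu p^n+\lambda n+\nu \end{equation}
for all large $n$. This class group is the abelianisation of the Galois group $G_n$ of the maximal unramified pro-$p$ extension of $K_n$. The group $G_n$ may be infinite, but the factors of its lower central series $G_n=C_1(G_n)\supseteq C_2(G_n)\supseteq\cdots$ are finite. We define integers $e_n^{(i)}$ by
\[ |C_i(G_n)/C_{i+1}(G_n)|=p^{e_n^{(i)}}, \]
so that $e_n^{(1)}=e_n$.

The starting point of Ozaki's \emph{non-abelian Iwasawa theory} (see \cite{Oz07} and the survey \cite{Oz17}) is the problem of generalising \eqref{eq:iwasawa} to all $i$. Ozaki solved it for $\mu=0$: in this case $e_n^{(i)}=\lambda^{(i)}n+\nu^{(i)}$ for large $n$ (see also \cite{Fu}). If $\mu>0$, then the number of generators of $G_n$ grows like $p^n$, and higher powers of $p^n$ must be allowed. Let us therefore say that the \emph{non-abelian Iwasawa formula holds in degree $i$} if $e_n^{(i)}$ agrees, for large $n$, with some polynomial in $p^n$ and $n$. For $\mu>0$ Ozaki obtained such a formula in degree $2$, under restrictive hypotheses on the Iwasawa module and on the primes above $p$. Recently Ray \cite{Ray} found the leading term of the growth of the Zassenhaus factors of $G_n$ when $\mu>0$. To our knowledge, the validity of the formula for $\mu>0$ has remained open in every degree $i\ge 2$.

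In this article we show that the formula is false in each degree $i\ge3$. Let $W_i(d)$ be the rank of the degree $i$ part of the free Lie ring on $d$ generators. By Witt's formula this is a polynomial in $d$ with leading term $d^i/i$.

\begin{thm}\label{thm:main}
Let $i\ge 3$, let $p>i$ be a prime and let $m$ be a positive even integer. Write $\delta_n\in\{0,\dots,m-1\}$ for the residue of $p^n$ modulo $m$. There is a $\Z_p$-extension $K_\infty/K$ of a number field such that, for every $n\ge 0$,
\begin{equation}\label{eq:main}
e_n^{(i)}=2W_i(6p^n)+2W_i(5p^n)-21p^{2n}+\frac{m-3}{2}\,p^n-\frac{\delta_n(m-\delta_n)}{2}.
\end{equation}
Moreover $e_n^{(1)}=22p^n$, and $e_n^{(j)}$ is a polynomial in $p^n$ for each $j<i$.
\end{thm}

\begin{corollary}\label{cor:main}
Let $3\le i<p$ and $N\ge 2$. There is a $\Z_p$-extension of a number field for which $e_n^{(i)}$ is the sum of a polynomial in $p^n$ and a periodic function of $n$ of least period $N$. For this extension the non-abelian Iwasawa formula holds in all degrees below $i$ and fails in degree $i$.
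\end{corollary}

We do not settle the case $i=2$, nor the case of the primes $p\le i$. In the positive direction, Proposition~\ref{prop:leading} gives the leading term of $e_n^{(i)}$ for all $p$, all $i\ge2$ and all $\Z_p$-extensions.

The proof has an algebraic and an arithmetic half. The algebraic half rests on Birkhoff's one-parameter family of subgroups of $\Z/p^6\oplus\Z/p^4\oplus\Z/p^2$ (see \cite{Bi}; we use the form given in \cite{Sch}). We take the parameter in a group ring, and we force the subgroup into the $(i-1)$-st term of the lower central series of a nilpotent group. The order of the $i$-th factor then detects the Jordan type of the parameter. The resulting periodicity is the one known from Hilbert--Kunz functions of curves such as $X^5=Y^5$ (see \cite{Mo}).

The arithmetic half is Theorem~\ref{thm:real}. Given a finite $p$-group $P$ and an integer $c$, it produces a $\Z_p$-extension in which every $G_n$ agrees, up to class $c$, with a free product of $p^n$ copies of $P$ modulo one orbit of relations. The relation can only be prescribed approximately, and the algebraic half is designed to tolerate this. The closest earlier results are Ozaki's realisations of finite modules as Iwasawa modules \cite{Oz04} and of finite $p$-groups as $p$-class tower groups \cite{Oz11}; the latter was simplified by Hajir, Maire and Ramakrishna \cite{HMR}. From \cite{Oz11,HMR} we take the strategy of solving embedding problems with auxiliary ramification and absorbing it by base changes of degree $p$. Our embedding problems have infinite kernels. We solve them with primes that split completely in an anticyclotomic $\Z_p$-extension, the device by which Iwasawa \cite{Iw73} first obtained $\mu>0$.

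The article is organised as follows. Section~\ref{sec:background} fixes notation and lists the standard results that we use. Sections~\ref{sec:birkhoff} and~\ref{sec:groups} contain the algebraic computations. In Section~\ref{sec:lifting} we construct a Galois extension with the desired group which is ramified at two primes, and in Section~\ref{sec:real} we remove the ramification at one of them. In the last section we prove Theorem~\ref{thm:main} and its corollary, determine the leading term in general, and give examples.

\section{Background}\label{sec:background}
Except in Proposition~\ref{prop:leading}, the prime $p$ is odd.

\subsection{Pro-$p$ groups, group rings and Lie rings}
Subgroups are closed and homomorphisms are continuous. We write $\ncl{\,\cdot\,}$ for normal closures, $\Phi$ for Frattini subgroups, and $\len(M)=\log_p|M|$. The term \emph{class} refers to the nilpotency class.

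Let $\Gamma\cong\Z_p$ have topological generator $\gamma$, and put $\Gamma_n=\Gamma/\Gamma^{p^n}$ and $T=\gamma-1$. We use the rings
\[ \Lambda_n=\Z_p[\Gamma_n],\qquad \Omega=\F_p[[\Gamma]]=\F_p[[T]],\qquad \Omega_n=\F_p[\Gamma_n]=\Omega/T^{p^n}. \]
We denote by $\aug$ the augmentation and by $\iota$ the involution $\gamma\mapsto\gamma^{-1}$.

Let $P$ be a non-trivial finite $p$-group and $\Pb=P/\Phi(P)$. Let $\cA=\Gamma\amalg P$ be the free pro-$p$ product, and let $A$ be the kernel of the projection $\cA\to\Gamma$. Then $A/\Phi(A)=\Omega\otimes\Pb$. We write $\bar r$ for the image of $r\in A$ in this module.

\begin{defn}\label{def:H}
For $r\in A$ and $c\ge1$ let $\cH(r,c)=\cA/\ncl{r}C_{c+1}(A)$. Let $H(r,c)$ be the image of $A$ in $\cH(r,c)$, and let $H_n(r,c)$ be its image in $\cH(r,c)/\ncl{\gamma^{p^n}}$.
\end{defn}

The kernel of $\Gamma_n\amalg P\to\Gamma_n$ is the free pro-$p$ product of the groups $gPg^{-1}$, $g\in\Gamma_n$. Thus $H_n(r,c)$ is the largest quotient of this product which has class at most $c$ and in which the $\Gamma_n$-orbit of $r$ is trivial. It is a finite $p$-group.

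For a finite abelian $p$-group $M$ let $\bigoplus_{j\ge1}\Lie_j(M)$ be the free Lie ring on $M$, so that $\Lie_2(M)=\bigwedge^2M$. The kernel of $\Lie_j(M)\to\Lie_j(M/M')$ is spanned by the brackets with an entry in $M'$. A decomposition of $M$ into cyclic groups defines a multigrading. Each component is the corresponding component of the free Lie ring over $\Z$, reduced modulo the least order of a generator that occurs in it. Hence
\begin{equation}\label{eq:witt}
\len\Lie_j(M)=\sum_{k\ge1}W_j(d_k),\qquad d_k=\dim_{\F_p}p^{k-1}M/p^kM .
\end{equation}

For $c<p$, the \emph{Lazard correspondence} is an isomorphism between the categories of finite $p$-groups and of Lie rings of $p$-power order, both of class at most $c$. It preserves underlying sets, lower central series and abelianisations, and it matches normal subgroups with ideals (see \cite[Chapter~10]{Kh}).

\subsection{Class field theory}
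For a number field $E$ we write $h_E$ for its class number and $\cG_E$ for its absolute Galois group. For a prime $w$ of $E$ we write $I_w\subseteq D_w\subseteq\cG_E$ for inertia and decomposition groups, $\cO_w^\times$ for the local units, and $\rec_w$ for the reciprocity map. A \emph{character} is a homomorphism to $\F_p$. We identify characters of $D_w$ with characters of $E_w^\times$. Let
\[ V(E)=\{a\in E^\times : (a)\text{ is the $p$-th power of an ideal}\}/E^{\times p}. \]
This finite group maps naturally to $\cO_w^\times/p$ for every $w$.

\begin{lemma}\label{lem:cft}
\begin{enumerate}
\item[(a)] Characters $\theta_w$ of the groups $\cO_w^\times$, almost all zero, come from a character of $\cG_E$ if and only if $\sum_w\theta_w$ vanishes on $V(E)$.
\item[(b)] Let $p\nmid h_E$ and let $\Sigma$ be a finite set of primes. Characters $\theta_w$ of $E_w^\times$ for $w\in\Sigma$ and of $\cO_w^\times$ for $w\notin\Sigma$, almost all zero, come from a character of $\cG_E$ if and only if $\sum_w\theta_w$ vanishes on the $\Sigma$-units. This character is unique.
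\item[(c)] The map $H^2(\cG_E,\F_p)\to\prod_wH^2(D_w,\F_p)$ is injective.
\item[(d)] If $p\nmid h_E$ and $E'/E$ is a Galois $p$-extension in which at most one prime ramifies, then $p\nmid h_{E'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The characters of $\cG_E$ are those of $J/E^\times J^p$, where $J$ is the id\`ele group. The kernel of $\prod_w\cO_w^\times/p\to J/E^\times J^p$ is the image of $V(E)$, which gives (a). In (b), the group $\prod_{w\in\Sigma}E_w^\times/p\times\prod_{w\notin\Sigma}\cO_w^\times/p$ maps onto $J/E^\times J^p$, and the kernel is the image of the $\Sigma$-units. For (c) see \cite[\S2.1]{Se}, and for (d) see \cite[Theorem~10.4]{Wa}.
\end{proof}

\section{Birkhoff's family over a group ring}\label{sec:birkhoff}
Fix $n\ge0$ and $m\ge1$. Put $q=p^n$, and let $\delta\in\{0,\dots,m-1\}$ be the residue of $q$ modulo $m$. Let $f\in\Lambda_n$ be an element whose image in $\Omega_n$ is $T^m$ times a unit. Then $1-f$ is a unit. Define
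\[ B=(\Lambda_n/p^6)\,x\oplus(\Lambda_n/p^4)\,y\oplus(\Lambda_n/p^2)\,z, \]
and let $B'\subseteq B$ be the $\Lambda_n$-submodule generated by
\begin{equation}\label{eq:ab} a=p^2x+py+z,\qquad b=p^3fx+p^2y. \end{equation}
Tensor and exterior products are taken over $\Z_p$. We write $B'\wedge B'$ for the image of $\bigwedge^2B'$ in $\bigwedge^2B$.

\begin{prop}\label{prop:birkhoff}
We have $B/B'\cong\Lambda_n/p^4\oplus\Lambda_n/p^2$ and
\[ \len(B'\wedge B')=2q(q-1)-\frac{(m-1)q}{2}+\frac{\delta(m-\delta)}{2}. \]
\end{prop}
\begin{proof}
In $B/B'$ we eliminate $z$ and put $y_1=y+pfx$. The relations $b=0$ and $p^2z=0$ become $p^2y_1=0$ and $(1-f)p^4x=0$, and these imply $p^6x=p^4y=0$. This proves the first claim.

Let $J$ be the image of $B'\otimes B'$ in $B\otimes B$. A superscript minus will denote the $(-1)$-eigenspace for the exchange of the two factors. As $p$ is odd, passing to this eigenspace is exact and $B'\wedge B'\cong J^-$. The module $B'$ is generated by $a$ and
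\[ b'=(1-f)^{-1}(b-pfa)=p^2y+pgz,\qquad g=-f(1-f)^{-1}. \]
Put $g_1=g\otimes1$ and $g_2=1\otimes g$ in $\Lambda_n\otimes\Lambda_n$. The module $B\otimes B$ is the direct sum of nine cyclic modules over this ring. The one generated by $x\otimes x$ has exponent $p^6$, those involving $z$ have exponent $p^2$, and the other three have exponent $p^4$. Expanding, we find $p^2(a\otimes a)=0$, $b'\otimes b'=0$ and
\[ b'\otimes a=p^3\,y\otimes y+pg_1\,z\otimes z,\qquad a\otimes b'=p^3\,y\otimes y+pg_2\,z\otimes z. \]
The coefficient of $x\otimes x$ in $a\otimes a$ is $p^4$. So the projection of $J$ to the $x\otimes x$ component has image isomorphic to $(\Lambda_n\otimes\Lambda_n)/p^2$, and its kernel is generated by $b'\otimes a$ and $a\otimes b'$. The projection of this kernel to the $y\otimes y$ component has image isomorphic to $\Omega_n\otimes\Omega_n$ and kernel isomorphic to $(g_1-g_2)(\Omega_n\otimes\Omega_n)$. These identifications respect the exchange of factors. Therefore
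\[ \len J^-=4\binom q2-\dim Q^-,\qquad Q=(\Omega_n\otimes\Omega_n)/(g_1-g_2). \]

Write $q=km+\delta$. Since $g^j\Omega_n=T^{jm}\Omega_n$ for all $j$, the operator $g$ on $\Omega_n$ has $\delta$ Jordan blocks of size $k+1$ and $m-\delta$ blocks of size $k$. Now $Q=\Omega_n\otimes_{\F_p[g]}\Omega_n$. The tensor square of one block contributes nothing to $Q^-$, and an unordered pair of distinct blocks contributes the smaller of the two sizes. Hence
\[ \dim Q^-=\binom m2k+\binom\delta2=\frac{(m-1)q}{2}-\frac{\delta(m-\delta)}{2}.\qedhere \]
\end{proof}

\section{A family of nilpotent groups}\label{sec:groups}
In this section $3\le i<p$. Consider symbols $x_0,x,y,z,s_1,\dots,s_4$ and the two Lie monomials of degree $i-1$
\[ \omega_1=(\operatorname{ad}s_1)^{i-2}(s_2),\qquad \omega_2=(\operatorname{ad}s_3)^{i-2}(s_4). \]

\begin{defn}\label{def:P}
Let $P$ be the group attached by the Lazard correspondence to the Lie algebra over $\Z/p^6$ of class at most $i$ with these eight generators and the relations
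\[ p^4y=p^2z=p^4s_j=0,\qquad \omega_1=p^2x+py+z,\qquad \omega_2=p^3x_0+p^2y. \]
\end{defn}

The elements $x_0,x,y,s_1,\dots,s_4$ form a basis of $\Pb$.

\begin{thm}\label{thm:algebra}
Let $m\ge1$ and $r\in A$. Assume that in $\bar r\in\Omega\otimes\Pb$ the coefficient of $x_0$ is a unit and the coefficient of $x$ is $T^m$ times a unit. Let $n\ge0$, let $q$ and $\delta$ be as in Section~\ref{sec:birkhoff}, and put $w_j=2W_j(6q)+2W_j(5q)$. Then the $j$-th lower central factor of $H_n(r,i)$ has length $w_j$ for $j\le i-2$, length $w_{i-1}-2q$ for $j=i-1$, and length
\[ w_i-21q^2+\frac{(m-3)q}{2}-\frac{\delta(m-\delta)}2\qquad\text{for } j=i. \]
\end{thm}

Let $L$ be the Lie ring of $H_n(r,i)$. Presentations below are taken among Lie algebras over $\Z/p^6$ of class at most $i$ with an action of $\Gamma_n$; thus each generator and each relation stands for a whole orbit. By the remark after Definition~\ref{def:H}, $L$ is presented in this sense by the generators and relations of Definition~\ref{def:P} together with $r=0$. We first confine the unknown part of $r$ to a single term.

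\begin{lemma}\label{lem:presentation}
There are an element $f\in\Lambda_n$ as in Section~\ref{sec:birkhoff} and a sum of commutators $\epsilon$ such that $L$ has generators $x,y,z,s_1,\dots,s_4$ and defining relations
\begin{equation}\label{eq:rel} p^2z=p^4s_j=0,\qquad \omega_1=a,\qquad \omega_2=b \end{equation}
and $p^4y=p^5\epsilon$. Here $a$ and $b$ are given by \eqref{eq:ab}.
\end{lemma}
\begin{proof}
An endomorphism of a finite nilpotent Lie ring is bijective if it is bijective modulo $p$ and commutators. Since the coefficient of $x_0$ in $\bar r$ is a unit, a lift of $r$ can replace $x_0$ in the system of free generators. So the relation $r=0$ eliminates $x_0$. Let $\mathfrak F$ be the free algebra on the other generators. We obtain
\[ x_0=fx+\eta,\qquad \eta\in\Lambda_ny+\Lambda_nz+\textstyle\sum_j\Lambda_ns_j+[\mathfrak F,\mathfrak F], \]
where $f$ is congruent modulo $p$ to $T^m$ times a unit. Put
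\[ \eta'=(1-f)^{-1}\eta,\qquad x'=x-\eta',\qquad y'=y+p\eta'. \]
Then $x',y',z,s_1,\dots,s_4$ are again free generators of $\mathfrak F$, and
\[ p^2x+py+z=p^2x'+py'+z,\qquad p^3x_0+p^2y=p^3fx'+p^2y'. \]
The relation $p^4y=0$ reads $p^4y'=p^5\eta'$. As $p^5y=p^5y'$, it is equivalent modulo $p^2z$ and the $p^4s_j$ to a relation $(1-p\alpha)p^4y'=p^5\epsilon_0$ with $\alpha\in\Lambda_n$ and $\epsilon_0\in[\mathfrak F,\mathfrak F]$. We divide by the unit $1-p\alpha$ and drop the primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
The relations \eqref{eq:rel} alone imply
\[ p^5y=p^4a=p^4\omega_1=0,\qquad (1-f)p^4x=p^2a-pb,\qquad p^3y=p^2a-p^4x. \]
So in any algebra with our generators that satisfies \eqref{eq:rel}, $p^4$ times each generator lies in $C_{i-1}$. Consequently $p^5\epsilon$ lies in $C_i$ and is central.

Put $S=\bigoplus_j(\Lambda_n/p^4)s_j$ and
\begin{gather*}
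\widetilde M=(\Lambda_n/p^6)x\oplus(\Lambda_n/p^5)y\oplus(\Lambda_n/p^2)z\oplus S,\\
M=\widetilde M/\Lambda_np^4y=B\oplus S,\qquad X=M/B'.
\end{gather*}
In $L$ the element $p^4y$ is central, and $a,b\in C_{i-1}(L)$. Hence $L$ is a quotient of the graded Lie ring
\[ \mathfrak N=\widetilde M\oplus\Lie_2(M)\oplus\Lie_3(X)\oplus\dots\oplus\Lie_i(X). \]
The module $C=\Lambda_n\omega_1+\Lambda_n\omega_2\subseteq\Lie_{i-1}(S)$ is free of rank two over $\Lambda_n/p^4$, because the conjugates of $\omega_1$ and $\omega_2$ have distinct multidegrees and are non-zero modulo $p$. Define $\varphi\colon C\to\widetilde M$ by $\omega_1\mapsto a$ and $\omega_2\mapsto b$, and let $R=\{\omega-\varphi(\omega):\omega\in C\}$. Since $R$ commutes with all elements of degree at least $2$, the ideal generated by $R$ is $R+I$, where $I=[R,\widetilde M]$ is the image of
\begin{equation}\label{eq:I}
C\otimes M\longrightarrow\Lie_2(M)\oplus\Lie_i(X),\qquad \omega\otimes v\longmapsto(-\varphi(\omega)\wedge v,\ [\omega,v]).
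\end{equation}
Let $\widetilde L=\mathfrak N/(R+I)$. It satisfies \eqref{eq:rel}, so $p^4y-p^5\epsilon$ is central in it, and $L=\widetilde L/\Lambda_n(p^4y-p^5\epsilon)$.

\emph{Step 1: the term $\epsilon$ does not matter.} The natural projection $\mathfrak N\to\Lie_{i-1}(X)$ is injective on $R$ and kills $\widetilde M$, $I$ and $\Lie_i(X)$. It follows that $\widetilde M$ embeds into $\widetilde L/C_i(\widetilde L)$, and that $C_i(\widetilde L)=\Lie_i(X)/(I\cap\Lie_i(X))$. Suppose that $\beta\in\Lambda_n$ and $\beta(p^4y-p^5\epsilon)\in C_i(\widetilde L)$. Then $\beta p^4y=0$ in $\widetilde M$, so $p$ divides $\beta$, and hence $\beta(p^4y-p^5\epsilon)=0$. Therefore
\begin{equation}\label{eq:Ci} C_i(L)\cong\Lie_i(X)/(I\cap\Lie_i(X)). \end{equation}

\emph{Step 2: the bracket $C\otimes X\to\Lie_i(X)$ is injective.} Decompose $X=B/B'\oplus S$ into cyclic groups, using the conjugates of the $s_j$ as generators of $S$. Then $C\otimes X$ is the direct sum of the cyclic groups generated by the elements $\omega\otimes v$, where $\omega$ is a conjugate of $\omega_1$ or $\omega_2$ and $v$ is one of the chosen generators. As $p^4X=0$, the element $\omega\otimes v$ has the same order as $v$. Different elements $\omega$ involve disjoint pairs of generators, so the brackets $[\omega,v]$ have distinct multidegrees. Each $[\omega,v]$ is non-zero modulo $p$, because in a free associative algebra over $\F_p$ only polynomials in a generator $v$ commute with $v$. Hence $[\omega,v]$ also has the same order as $v$.

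\emph{Step 3: lengths.} By Step 2, the second projection in \eqref{eq:I} maps $I$ onto a copy of $C\otimes X$, with kernel $B'\wedge B'$. The first projection maps $I$ onto the kernel of $\Lie_2(M)\to\Lie_2(X)$, with kernel $I\cap\Lie_i(X)$. With \eqref{eq:Ci} this gives
\begin{align*}
\len C_i(L)={}&\len\Lie_i(X)-\len(C\otimes X)-\len(B'\wedge B')\\
&+\len\Lie_2(M)-\len\Lie_2(X).
\end{align*}
The numbers $d_k$ in \eqref{eq:witt} are $(7q,7q,6q,6q,q,q)$ for $M$, and by Proposition~\ref{prop:birkhoff} they are $(6q,6q,5q,5q)$ for $X$. Thus $\len\Lie_j(X)=w_j$ and
\[ \len(C\otimes X)=44q^2,\quad \len\Lie_2(M)=86q^2-14q,\quad \len\Lie_2(X)=61q^2-11q. \]
Since $\bigwedge^2B$ is a direct summand of $\Lie_2(M)$, Proposition~\ref{prop:birkhoff} yields the claim for $j=i$. Finally
\[ L/C_{i-1}(L)=\bigoplus_{j=1}^{i-2}\Lie_j(X),\qquad L/C_i(L)=\Big(M\oplus\bigoplus_{j=2}^{i-1}\Lie_j(X)\Big)\Big/R. \]
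As $\len M-\len X=6q$ and $\len R=8q$, the claims for $j<i$ follow.
\end{proof}

\section{Embedding problems with infinite kernel}\label{sec:lifting}
In this section and the next, $P$ is an arbitrary non-trivial finite $p$-group. We fix $n_0\ge0$ and an element
\begin{equation}\label{eq:u} u\in\Omega_{n_0}\otimes\Pb\quad\text{with}\quad \iota(u)=u,\quad \aug(u)\ne0. \end{equation}
We say that $r\in A$ \emph{approximates} $u$ if the image of $\bar r$ in $\Omega_{n_0}\otimes\Pb$ is a unit multiple of $u$. We also fix a character $\xi$ of $\Pb$ with $\xi(\aug u)\ne0$, and extend it to $\cA$ by $\xi(\gamma)=0$.

\subsection{The base field}
Let $k=\Q(\sqrt{-1})$ if $p\equiv3\pmod 4$, and $k=\Q(\sqrt{-p})$ otherwise. In the second case $h_k\le(p-1)/2$ by the class number formula. So in both cases $p\nmid h_k$, the prime $p$ does not split in $k$, and $k\not\subseteq\Q(\mu_p)$.

The maximal abelian subfield of $\Q(\mu_p,p^{1/p})$ is $\Q(\mu_p)$. By Chebotarev's theorem there is therefore a prime $l\not\equiv1\pmod{p^2}$ which splits completely in $\Q(\mu_p,p^{1/p})$ and is inert in $k$. Let $\Q^{(s)}$ be the $s$-th layer of the cyclotomic $\Z_p$-extension of $\Q$, where $p^s>\dim\Pb$. A further lower bound for $s$, depending only on $P$, will be imposed in \eqref{eq:size}. Let $F_*$ be the compositum of $\Q^{(s)}$ with the subfield of $\Q(\mu_l)$ of degree $p$, and put $K_*=F_*k$. The prime $l$ is inert in $k\Q^{(s)}$. So two applications of Lemma~\ref{lem:cft}(d) give $p\nmid h_{K_*}$. As $p$ is a $p$-th power modulo $l$, the prime of $\Q^{(s)}$ above $p$ splits completely in $F_*$. We fix two primes $\p\neq\q$ of $F_*$ above $p$, and extensions of them to $\overline\Q$.

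\begin{defn}
A totally real field $F\supseteq F_*$ of $p$-power degree is \emph{admissible} if $\p$ and $\q$ are inert in $F/F_*$ and the class number of $K=Fk$ is prime to $p$.
\end{defn}

Let $F$ be admissible. Then $p\nmid h_F$. Since $k$ is the only quadratic subfield of $K$, we have $K\cap\Q(\mu_p)=\Q$. The primes $\p$ and $\q$ have odd local degree in $F$, so they do not split in $K$; we keep their names. For $\Sigma\subseteq\{\p,\q\}$ the groups of $\Sigma$-units of $F$ and of $K$ have the same rank, and $\mu_p\not\subseteq K$. So they agree modulo $p$-th powers. We denote this $\F_p$-vector space by $V_\Sigma$.

The maximal abelian pro-$p$ extension of $K_*$ unramified outside $\p$ has as Galois group the pro-$p$ part of $\cO_\p^\times$ modulo global units. The global units have trivial minus part for $\Gal(K_*/F_*)$, while the minus part of $\cO_\p^\times$ has positive rank. Hence there is a homomorphism $\chi\colon\cG_{K_*}\to\Gamma$ which is unramified outside $\p$, maps $I_\p$ onto $\Gamma$, and is inverted by $\Gal(K_*/F_*)$. For admissible $F$ it cuts out a $\Z_p$-extension $K_\infty/K$ which is totally ramified at $\p$. If a prime $w\ne\p$ of $K$ is fixed by $\Gal(K/F)$, then its Frobenius in $\Gamma$ equals its own inverse. So $w$ \emph{splits completely in} $K_\infty$. This applies to $\q$.

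The maximal pro-$p$ extension of $\Q$ unramified outside $p$ is the cyclotomic one. So $\Q^{(s)}$ has only one cyclic extension of degree $p$ unramified outside $p$, and by Lemma~\ref{lem:cft}(b) its units span a subspace of $F_{*,\q}^\times/p$ of dimension $p^s-1$. Choose a linear map $F_{*,\q}^\times/p\to\Pb$ which is surjective on this subspace. As $\mu_p\not\subseteq F_{*,\q}$, the maximal pro-$p$ quotient of the absolute Galois group of $F_{*,\q}$ is free \cite[Theorem~7.5.11]{NSW}. Our map therefore lifts to a homomorphism $\kappa$ from this Galois group to $P$. For admissible $F$ the inertia group $I_\q\subseteq\cG_K$ satisfies $\kappa(I_\q)=P$. Let $\loc\colon K_\q^\times\to\Pb$ be induced by $\kappa\circ\rec_\q$. By construction $\loc(\cO_{K_*}^\times)=\Pb$.

\subsection{Auxiliary primes and units}
\begin{lemma}\label{lem:cheb}
Let $F$ be admissible and $V=V_{\{\p,\q\}}$. Let $U\subseteq K_n^\times/p$ be a finite $\Gal(K_n/F)$-stable subgroup, and let $\phi$ be a character of $V$ vanishing on $V\cap U$. There are infinitely many primes $v$ of $F$, inert in $K$ and of norm congruent to $1$ modulo $p$, with the following properties: some non-zero character of the units of $K_v$ induces $\phi$ on $V$, and the elements of $U$ are $p$-th powers at all primes of $K_n$ above $v$.
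\end{lemma}
\begin{proof}
Since $\mu_p\not\subseteq K_n$, both $V$ and $U$ embed into $K_n(\mu_p)^\times/p$. Put $E_1=K_n(\mu_p,U^{1/p})$ and $E_2=E_1(V^{1/p})$, and identify $\mu_p$ with $\F_p$. By Kummer theory $\phi$ defines an element $h\in\Gal(E_2/E_1)$. It is central in $\Gal(E_2/F(\mu_p))$, because $F(\mu_p,V^{1/p})/F(\mu_p)$ is abelian. The order of $\Gal(E_2/F(\mu_p))$ is twice a power of $p$. So this group contains an involution $\sigma$, which is non-trivial on $K$. Let $v\nmid p$ have Frobenius $\sigma h$ in $E_2/F$. Then $v$ splits in $F(\mu_p)$ and is inert in $K$, and its Frobenius over $K$ is $h^2$. Thus $v$ splits completely in $E_1/K$, and the power residue symbol of $K_v$ induces $2\phi$ on $V$.
\end{proof}

For $K=K_*$ and $n=n_0$, the chosen prime of $K_n$ above $\q$ has completion $K_\q$. So we have a $\Gamma_n$-equivariant map
\[ \loc_n\colon K_n^\times\to\Omega_n\otimes\Pb,\qquad \alpha\mapsto\sum_{g\in\Gamma_n}g\otimes\loc(g^{-1}\alpha), \]
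and $\aug\circ\loc_n=\loc\circ N_{K_n/K}$.

\begin{lemma}\label{lem:unit}
In this situation there is a unit $\varepsilon_n$ of $K_n$ with $\loc_n(\varepsilon_n)=u$ such that $U=\Omega_n\varepsilon_n\subseteq K_n^\times/p$ is stable under $\Gal(K_n/F_*)$. Its norm $\varepsilon\in\cO_K^\times$ spans $U\cap V_{\{\p,\q\}}$, and $\xi(\loc\varepsilon)\ne0$.
\end{lemma}
\begin{proof}
The $p$-group $H^1(\Gamma_n,\cO_{K_n}^\times)$ embeds into the group of $\Gamma_n$-invariant ideals of $K_n$ modulo principal ideals of $K$, which has order $p^nh_K$. The Herbrand quotient of $\cO_{K_n}^\times$ is $p^{-n}$. Hence every unit of $K$ is the norm of a unit of $K_n$. By Nakayama's lemma $\loc_n$ is surjective on units, say $\loc_n(\alpha)=u$.

Let $\sigma$ be the involution in the dihedral group $\Gal(K_n/F_*)$ which fixes the chosen prime above $\q$. As $\kappa$ is defined over $F_{*,\q}$, we have $\loc\circ\,\sigma=\loc$, and so $\loc_n\circ\,\sigma=\iota\circ\loc_n$. The unit $\varepsilon_n=(\alpha\cdot\sigma\alpha)^{(p+1)/2}$ is fixed by $\sigma$ and maps to $u$. Since $\aug(u)\neq0$, the module $U$ is free over $\Omega_n$, and its $\Gamma_n$-invariants are spanned by $\varepsilon$. Finally $\loc(\varepsilon)=\aug(u)$.
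\end{proof}

\subsection{The inductive step}
Let $A_{(1)}=A$ and $A_{(j+1)}=A_{(j)}^p[A_{(j)},A]$. We regard $\chi$ and $\kappa$ as maps to $\cA$ and to its quotients.

\begin{defn}
A \emph{triple of level $j$} consists of an admissible field $F$, an element $r\in A$, and a lift $\rho\colon\cG_K\to\cA/\ncl{r}A_{(j)}$ of $\chi\colon\cG_K\to\Gamma$, such that
\begin{enumerate}
\item[(i)] $\rho$ is unramified outside $\{\p,\q\}$, equals $\chi$ on $D_\p$, and equals $\kappa$ on $D_\q$;
\item[(ii)] there is a unit $\varepsilon$ of $K$ with $\xi(\loc\varepsilon)\ne0$.
\end{enumerate}
\end{defn}

For example, $(F_*,1,\chi)$ is a triple of level $1$.

\begin{prop}\label{prop:step}
For each triple $(F,r,\rho)$ of level $j$ there is a triple $(F',r',\rho')$ of level $j+1$ with $\ncl{r'}A_{(j)}=\ncl{r}A_{(j)}$. If the given triple is $(F_*,1,\chi)$, of level $1$, then $r'$ can be chosen to approximate $u$.
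\end{prop}
\begin{proof}
For the triple $(F_*,1,\chi)$ we take $\varepsilon$ and $U$ from Lemma~\ref{lem:unit}. Otherwise we take any $\varepsilon$ as in (ii), and $U=0$.

\emph{Step 1: the primes.} Let $d=[F:\Q]$. The spaces $V_\emptyset\subset V_{\{\p\}}\subset V=V_{\{\p,\q\}}$ have dimensions $d-1$, $d$ and $d+1$. Since $p\nmid h_F$, the valuations $\ord_\p$ and $\ord_\q$ of $F$ are independent characters of $V$. Every non-zero vector of a vector space of finite dimension is the sum of a basis. So we can choose characters $\phi_1,\dots,\phi_{d-1}$ of $V/\langle\varepsilon\rangle$ which restrict to a basis of the dual of $V_{\{\p\}}/\langle\varepsilon\rangle$ and satisfy
\begin{equation}\label{eq:sum} \phi_1+\dots+\phi_{d-1}=\ord_\p+\ord_\q . \end{equation}
Choose also a character $\phi_0$ of $V$ with $\phi_0(\varepsilon)\ne0$. Lemma~\ref{lem:cheb} provides distinct primes $v_0,\dots,v_{d-1}$, and local characters $\theta_a$ at $v_a$ inducing $\phi_a$. Here we apply it with the group $U$ for $a\geq1$, and with the trivial group for $a=0$.

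\emph{Step 2: the field $F'$.} By Lemma~\ref{lem:cft}(b) and \eqref{eq:sum}, the restrictions of $\theta_1,\dots,\theta_{d-1}$ to the local units of $F$ come from a character of $\cG_F$ ramified exactly at $v_1,\dots,v_{d-1}$. Let $F'$ be its fixed field and $K'=F'k$. By reciprocity and \eqref{eq:sum}, this character is non-zero on the Frobenius elements at $\p$ and at $\q$. So both primes are inert in $F'$.

We will use the following observation twice. Let $\theta$ be a $\Gal(K'/K)$-invariant character of $\cG_{K'}$ which is unramified above $v_1$. Then $\theta$ extends to $\cG_K$. Indeed, its fixed field is Galois of degree at most $p^2$ over $K$, and the inertia group at $v_1$ splits off $\Gal(K'/K)$.

If $p\mid h_{K'}$, then there is a non-zero unramified invariant character of $\cG_{K'}$. So $\cG_K$ has two independent characters unramified outside $v_1,\dots,v_{d-1}$. But such a character corresponds to a combination $\sum_{a\ge1}c_a\phi_a$ vanishing on $V_\emptyset$. On $V_{\{\p\}}$ this combination is a multiple of $\ord_\p$, so all $c_a$ are equal. This contradiction shows that $F'$ is admissible.

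Suppose that (ii) fails for $K'$. By Lemma~\ref{lem:cft}(b) there is then a unique character of $\cG_{K'}$ which is unramified outside $\q$ and equals $\xi\kappa$ on $I_\q$. It is invariant by uniqueness, so it extends to $\cG_K$. The extension is unramified outside $\q,v_1,\dots,v_{d-1}$, and $\varepsilon$ is a $p$-th power at $v_1,\dots,v_{d-1}$. Reciprocity gives $\xi(\loc\varepsilon)=0$, which is false. Hence (ii) holds for $K'$.

\emph{Step 3: the lift.} Put $R=\ncl{r}A_{(j)}$ and $R'=R^p[R,A]$. We claim that $\rho$ has a lift $\tilde\rho\colon\cG_K\to\cA/R'$ which is unramified outside $\{\p,\q,v_0,\dots,v_{d-1}\}$, equals $\chi$ on $D_\p$, and equals $\kappa$ on $I_\q$. We use the method of Scholz and Reichardt (see \cite[\S2.1]{Se}). Choose a finite or infinite chain $R=R_0\supset R_1\supset\cdots$ of normal subgroups of $\cA$ with successive indices $p$ and intersection $R'$. It suffices to pass from a lift $\rho_t$ modulo $R_t$ with the required properties to one modulo $R_{t+1}$.

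First, $\rho_t$ lifts locally everywhere.
\begin{itemize}
\item Outside $\{\p,\q,v_0,\dots,v_{d-1}\}$ we take unramified lifts, and at $\p$ we take $\chi$.
\item The group $R/R'$ has exponent dividing $p$ and is centralised by $A$. So on $D_\q$ the map $\rho_t$ is the product of $\kappa$ and an unramified homomorphism to $R/R_t$. We lift the latter to an unramified homomorphism to $R/R_{t+1}$.
\item The prime $v_a$ splits completely in $K_\infty$, so $\rho_t(D_{v_a})\subseteq A/R_t$. Moreover $\rho_t(I_{v_a})\subseteq R/R_t$. Hence arbitrary lifts of the images of Frobenius and of a generator of tame inertia commute, and the second lift is killed by $p$. They satisfy the tame relation because the norm of $v_a$ is $1$ modulo $p$.
\end{itemize}
By Lemma~\ref{lem:cft}(c) there is a global lift. It differs from our local lifts by local characters. Almost all of these are unramified, since the central extension in question is inflated from a finite quotient. The characters $\phi_0,\dots,\phi_{d-1}$ form a basis of the dual of $V_{\{\p\}}$. So Lemma~\ref{lem:cft}(b) gives a global character which agrees with the local ones on $D_\p$, and on $I_w$ for all $w\notin\{\p,v_0,\dots,v_{d-1}\}$. Twisting by it yields $\rho_{t+1}$, and the claim follows.

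\emph{Step 4: the new triple.} Let $r'\in R$ represent a generator of $\tilde\rho(I_{v_0})$. The character $\xi$ kills $R'$. Reciprocity for $\xi\tilde\rho$ and the unit $\varepsilon$ has a non-zero term at $\q$, and no other term except at $v_0$. Hence $\xi(r')\ne0$.

We claim that $R=\ncl{r'}A_{(j)}$. This is clear for $j=1$. For $j\ge2$ the group $R/A_{(j)}R^p[R,\cA]$ has order at most $p$ and $\xi$ is defined on it. So it is generated by $r'$, which proves the claim. It follows that $R'\subseteq\ncl{r'}A_{(j+1)}$.

Let $\rho'$ be the restriction of $\tilde\rho$ to $\cG_{K'}$, taken modulo $\ncl{r'}A_{(j+1)}$. It is unramified above $v_0$ by the choice of $r'$. It is unramified above $v_a$ for $a\ge1$, since $|\tilde\rho(I_{v_a})|\le p$ and $v_a$ ramifies in $K'$. On $D_\q$ the map $\tilde\rho$ differs from $\kappa$ by an unramified homomorphism killed by $p$. This difference vanishes over $K'$, because $\q$ is inert. So $(F',r',\rho')$ is a triple of level $j+1$.

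\emph{Step 5: the approximation.} For the triple $(F_*,1,\chi)$ we have $\cA/R'=(\Omega\otimes\Pb)\rtimes\Gamma$. Let $n=n_0$. Then $\tilde\rho$ induces a $\Gamma_n$-equivariant homomorphism $\cG_{K_n}\to\Omega_n\otimes\Pb$, ramified only above $\q,v_0,\dots,v_{d-1}$. We apply reciprocity to $\varepsilon_n$. The primes above $\q$ contribute $\loc_n(\varepsilon_n)=u$. The primes above $v_1,\dots,v_{d-1}$ contribute zero, and those above $v_0$ contribute an element of $\Omega_n\bar r'$. So $u$ is a multiple of the image of $\bar r'$. The factor is a unit because $\aug(u)\ne0$.
\end{proof}

\begin{corollary}\label{cor:ramified}
Let $c\ge1$. There are an admissible field $F$, an element $r\in A$ approximating $u$, and a surjective lift $\rho\colon\cG_K\to\cH(r,c)$ of $\chi$, such that \textup{(i)} and \textup{(ii)} hold.
\end{corollary}
\begin{proof}
The group $A$ is generated by conjugates of $P$, so its lower central factors are killed by $|P|$. Hence $A_{(j)}\subseteq C_{c+1}(A)$ for some $j\geq2$. Apply Proposition~\ref{prop:step} until level $j$ is reached. From level $2$ onwards the module $\Omega\bar r$ does not change. The image of $\rho$ contains the images of $\Gamma$ and $P$, so $\rho$ is surjective.
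\end{proof}

\section{A realisation theorem}\label{sec:real}
Our next task is to absorb the ramification at $\q$ without creating new unramified extensions. Write $\cH=\cH(r,c)$ and $H=H(r,c)$, with $r$ from Corollary~\ref{cor:ramified}.

\begin{defn}
An \emph{allowed extension} is a central extension $\cH'\to\cH$ with kernel of order $p$ in which the preimage of $H$ has class at most $c$. Let $E$ be a number field and $\rho\colon\cG_E\to\cH$ a surjection. A homomorphism on $\cG_E$ is \emph{$\rho$-unramified at $w$} if it is trivial on $I_w\cap\ker\rho$. We call $\rho$ \emph{maximal} if it has no surjective lift to an allowed extension which is $\rho$-unramified everywhere.
\end{defn}

Let $L$ and $E_\infty$ be the fixed fields of $\ker\rho$ and $\rho^{-1}(H)$. Maximality means that $L$ has no unramified extension of degree $p$ which is Galois over $E$ and of class at most $c$ over $E_\infty$.

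\begin{lemma}\label{lem:maximal}
The surjection $\rho$ of Corollary~\ref{cor:ramified} is maximal.
\end{lemma}
\begin{proof}
Let $\rho'\colon\cG_K\to\cH'$ be a lift contradicting maximality. Then $\rho'(I_w)\to\rho(I_w)$ is bijective for all $w$. So $\cA\to\cH$ lifts to a map $\alpha\colon\cA\to\cH'$ with $\rho'=\alpha\chi$ on $I_\p$ and $\rho'=\alpha\kappa$ on $I_\q$. As $p\nmid h_K$, the groups $\rho'(I_\p)$ and $\rho'(I_\q)$ generate $\cH'$, so $\alpha$ is surjective. Its kernel has index $p$ in $R=\ncl{r}C_{c+1}(A)$. It contains $R^p[R,\cA]C_{c+1}(A)$, which has index at most $p$ in $R$. The two groups are therefore equal, and $\xi$ factors through $\cH'$. We obtain a character of $\cG_K$ which is unramified outside $\q$ and equals $\xi\kappa$ on $I_\q$. By reciprocity this contradicts (ii).
\end{proof}

Put $t=1+\dim\Pb$ and $n_P=p^{1+\dim H^2(P,\F_p)}$. From now on the integer $s$ in the definition of $F_*$ is taken so large that
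\begin{equation}\label{eq:size} [F_*:\Q]\ge n_Pt+\len(P)+2. \end{equation}

\begin{lemma}\label{lem:count}
Up to isomorphism over $\cH$ there are fewer than $n_P$ non-split allowed extensions.
\end{lemma}
\begin{proof}
The group $\cA/\ncl{r}$ is the quotient of a free pro-$p$ group $\mathcal F$ of rank $t$ by $\log_pn_P$ relations. Let $\mathcal R$ and $\mathcal F_0$ be the kernels of $\mathcal F\to\cH$ and $\mathcal F\to\Gamma$. Any lift of $\mathcal F\to\cH$ to a non-split allowed extension is surjective. Its kernel has index $p$ in $\mathcal R$ and contains $\mathcal R^p[\mathcal R,\mathcal F]C_{c+1}(\mathcal F_0)$. The last group has index at most $n_P$ in $\mathcal R$, so there are fewer than $n_P$ possible kernels.
\end{proof}

\begin{prop}\label{prop:absorb}
Let $K$ and $\rho$ be as in Corollary~\ref{cor:ramified}. Let $E/K$ be an extension of $p$-power degree which is unramified above $\p$ and totally ramified at $\q$. Assume that $\rho|_{\cG_E}$ is surjective and maximal, and that it is ramified at the prime $\q$ of $E$. Then there is a cyclic extension $E'/E$ of degree $p$, unramified above $\p$ and ramified at $\q$, such that $\rho|_{\cG_{E'}}$ is surjective and maximal, and such that the order of $\rho(I_\q)$ drops by a factor $p$.
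\end{prop}
\begin{proof}
All groups $I_w$ and $D_w$ are taken in $\cG_E$. We construct $n_P$ candidates for $E'$ and show that one of them works.

\emph{Step 1: the candidates.} We have $D_\q/(I_\q\cap\ker\rho)\cong\rho(I_\q)\rtimes\widehat\Z$, where $\widehat\Z$ acts through a $p$-group. So $D_\q$ has a ramified character $\theta_\q$ which is trivial on $I_\q\cap\ker\rho$.

Let $V_\rho\subseteq V(E)$ be the common kernel of the characters of the groups $D_w/(I_w\cap\ker\rho)$, for all $w$. Only primes at which $\rho$ ramifies impose conditions. There is at most one condition for each prime above $\p$, and there are at most $\len(P)$ at $\q$. As $\dim V(E)\ge[E:K][F:\Q]-1$, it follows from \eqref{eq:size} that $\dim V_\rho\ge n_Pt$. So we can choose characters $\phi_{ab}$ of $V(E)$, for $1\le a\le n_P$ and $1\le b\le t$, such that those with $b<t$ are linearly independent on $V_\rho$ and
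\[ \theta_\q+\phi_{a1}+\dots+\phi_{at}=0\quad\text{on }V(E)\text{ for each }a. \]

Let $g_1,\dots,g_t$ generate $\cH$. Since $\mu_p\not\subseteq E$, the field $E(\mu_p,V(E)^{1/p})$ contains no cyclic extension of $E$ of degree $p$. By Chebotarev's theorem there are distinct primes $v_{ab}\nmid p$ of $E$, split in $E(\mu_p)$, with the following two properties. The Frobenius at $v_{ab}$ maps to $g_b$ modulo $\Phi(\cH)$, and a non-zero character $\theta_{ab}$ of the local units at $v_{ab}$ induces $\phi_{ab}$. Put $\Sigma_a=\{v_{a1},\dots,v_{at}\}$. By Lemma~\ref{lem:cft}(a) there is a character $\eta_a$ of $\cG_E$ which is unramified outside $\Sigma_a\cup\{\q\}$ and agrees on inertia with the $\theta_{ab}$ and with $\theta_\q$. Its fixed field $E_a$ has all the required properties, except possibly maximality.

We record the following fact.
\begin{itemize}
\item[$(*)$] A character $\theta$ of $\cG_E$ which is $\rho$-unramified outside $\bigcup_a\Sigma_a$ is the sum of a linear combination of the $\eta_a$ and a character factoring through $\rho$.
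\end{itemize}
Indeed, let $\theta$ be $c_{ab}\theta_{ab}$ on the units at $v_{ab}$. Reciprocity gives $\sum c_{ab}\phi_{ab}=0$ on $V_\rho$. Since $\theta_\q$ vanishes on $V_\rho$, it follows that $c_{ab}=c_a$ is independent of $b$. Then $\theta-\sum c_a\eta_a$ is $\rho$-unramified everywhere. It factors through $\rho$, by maximality applied to $\cH\times\F_p$.

\emph{Step 2: a failing candidate yields a lift over $E$.} Suppose that $\rho|_{\cG_{E_a}}$ is not maximal. Then $LE_a$ has an unramified cyclic extension of degree $p$ which is of class at most $c$ over $E_\infty E_a$. The compositum of its conjugates is a pro-$p$ extension of $E$. So it contains an extension $\widetilde L/LE_a$ with the same properties which is Galois over $E$. The group $\widetilde\cG=\Gal(\widetilde L/E)$ is a central extension of $\cH\times\Gal(E_a/E)$ by a group $Z$ of order $p$.

Let $Y$ be the kernel of $\widetilde\cG\to\cH$. For each $b$, an inertia group $J_b\subseteq\widetilde\cG$ at $v_{ab}$ has order $p$, and $Y=Z\times J_b$. The corresponding decomposition group is pro-$p$ and normalises $J_b$, so it centralises $Y$. These decomposition groups generate $\widetilde\cG$ modulo $Y$. Hence $Y$ is central, and
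\[ \widetilde\cG=\cH_a\times J_1,\qquad \cH_a=\Gal(\widetilde L/E_a). \]
The group $\cH_a$ is an allowed extension, and projection to it gives a lift $\rho_a\colon\cG_E\to\cH_a$ of $\rho$. If $w\notin\Sigma_a$, then $I_w\cap\ker\rho$ fixes $LE_a$, and hence also $\widetilde L$. So $\rho_a$ is $\rho$-unramified outside $\Sigma_a$.

The extension $\cH_a$ does not split. Otherwise $\rho_a=(\rho,\theta)$, and by $(*)$ the character $\theta$ factors through $\rho$ up to a multiple of $\eta_a$. This is impossible, because $\rho_a$ is surjective on $\cG_{E_a}$.

\emph{Step 3: not all candidates fail.} If they do, then Lemma~\ref{lem:count} gives indices $a\ne a'$ with $\cH_a\cong\cH_{a'}$ over $\cH$. The lifts $\rho_a$ and $\rho_{a'}$ then differ by a character as in $(*)$, and $\rho_{a'}$ is unramified at $\Sigma_a$. So the twist of $\rho_a$ by a suitable multiple of $\eta_a$ is $\rho$-unramified everywhere. It is surjective because $\cH_a$ does not split. This contradicts the maximality of $\rho|_{\cG_E}$.
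\end{proof}

\begin{thm}\label{thm:real}
Let $p$ be odd, let $P$ be a non-trivial finite $p$-group, let $c\ge1$, and let $u$ be as in \eqref{eq:u}. There are an element $r\in A$ approximating $u$ and a $\Z_p$-extension of a number field such that
\[ G_n/C_{c+1}(G_n)\cong H_n(r,c)\qquad\text{for all }n\ge0. \]
\end{thm}
\begin{proof}
Start from Corollary~\ref{cor:ramified} and Lemma~\ref{lem:maximal}, and apply Proposition~\ref{prop:absorb} until $\rho(I_\q)$ is trivial. We obtain a number field $E$ and a maximal surjection $\rho\colon\cG_E\to\cH$. It is ramified only above $\p$, and there the images of inertia are the conjugates of $\Gamma$. These groups meet $H$ trivially, so $L/E_\infty$ is unramified.

The largest unramified pro-$p$ extension of $E_\infty$ of class at most $c$ is a Galois pro-$p$ extension of $E$. If it were larger than $L$, it would contain an extension of $L$ of degree $p$ which is Galois over $E$. By maximality it equals $L$. Hence the largest unramified $p$-extension of class at most $c$ of the $n$-th layer $E_n$ of $E_\infty/E$ is contained in $L$. The inertia groups in $\Gal(L/E_n)=H\rtimes\Gamma^{p^n}$ generate the normal closure of $\gamma^{p^n}$ in $\cH$. The quotient by this subgroup is $H_n(r,c)$, which has class at most $c$.
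\end{proof}

\section{Growth of the lower central factors}\label{sec:growth}
We now combine the two halves of the argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the group of Definition~\ref{def:P}. Choose $n_0$ with $p^{n_0}>m$, and put
\[ u=1\otimes x_0-(\gamma-\gamma^{-1})^m\otimes x. \]
As $m$ is even, $u$ satisfies \eqref{eq:u}. Apply Theorem~\ref{thm:real} with $c=i$. Since $\gamma-\gamma^{-1}$ is $T$ times a unit and $p^{n_0}>m$, the resulting element $r$ satisfies the hypothesis of Theorem~\ref{thm:algebra}. That theorem gives $e_n^{(j)}$ for all $j\le i$ and all $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $m=p^N+1$. If $n\equiv j\pmod N$ with $0\le j<N$, then $p^n\equiv\pm p^j\pmod m$. Hence $\delta_n(m-\delta_n)=p^j(m-p^j)$. These $N$ values are distinct, because $p^j<m/2$. A polynomial in $p^n$ and $n$ which is bounded as $n\to\infty$ is constant. So \eqref{eq:main} does not agree with such a polynomial for large $n$.
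\end{proof}

The leading term, on the other hand, always behaves regularly. The next result is the counterpart for the lower central series of Ray's estimate for the Zassenhaus filtration \cite{Ray}. As there, the point is that $G_n$ has few relations.

\begin{prop}\label{prop:leading}
Let $p$ be any prime and let $K_\infty/K$ be any $\Z_p$-extension of a number field. Suppose that the $p$-power torsion of its Iwasawa module is pseudo-isomorphic to $\bigoplus_j\Z_p[[T]]/p^{m_j}$, and put $\mu_k=\#\{j:m_j\ge k\}$. Then for each $i\ge2$
\[ e_n^{(i)}=\frac1i\Big(\sum_{k\ge1}\mu_k^i\Big)p^{in}+O(p^{(i-1)n}). \]
\end{prop}
\begin{proof}
Let $X_n=G_n^{\mathrm{ab}}$, and fix $e\geq0$ with $e\ge m_j$ for all $j$. By the structure theory in \cite[\S13.3]{Wa}, the numbers $d_k$ of \eqref{eq:witt} for $X_n$ satisfy $d_k=\mu_kp^n+O(1)$ for each fixed $k$. In particular $d_{e+1}=O(1)$, and \eqref{eq:iwasawa} gives $\sum_{k>e}d_k=O(n)$. So $\len\Lie_i(X_n)$ satisfies the asserted estimate, and $\len(p^e\Lie_i(X_n))=O(n)$. It therefore suffices to show that the kernel of the surjection $\Lie_i(X_n)\to C_i(G_n)/C_{i+1}(G_n)$ has $O(p^{(i-1)n})$ generators.

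By Shafarevich's bound \cite[Chapter~11]{Ko}, the relation rank of $G_n$ exceeds its generator rank by at most $[K_n:\Q]$. So $G_n=\mathcal F/\mathcal R$ with $O(p^n)$ generators and relations. Put $\mathcal R_1=\mathcal R$ and $\mathcal R_{j+1}=[\mathcal R_j,\mathcal F]$. The abelian group $\mathcal R_j/\mathcal R_{j+1}$ has $O(p^{jn})$ generators. Hence every subgroup of $\mathcal R/\mathcal R_i$ has $O(p^{(i-1)n})$ generators. Our kernel is a quotient of the subgroup $(\mathcal R\cap C_i(\mathcal F))/\mathcal R_i$.
\end{proof}

\subsection{Examples}
\begin{example}
Take $p=5$, $i=3$ and $m=8$. Then $W_3(d)=(d^3-d)/3$, and $\delta_n$ alternates between $1$ and $5$. We obtain a $\Z_5$-extension of a number field in which, for all $n\ge0$,
\begin{align*}
e_n^{(1)}&=22\cdot5^n,\qquad e_n^{(2)}=61\cdot25^n-13\cdot5^n,\\
e_n^{(3)}&=\frac{682}{3}\,125^n-21\cdot25^n-\frac{29}{6}\,5^n-\frac{11}{2}+2(-1)^n.
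\end{align*}
Here $(\mu_1,\dots,\mu_4)=(6,6,5,5)$, and $682=2\cdot6^3+2\cdot5^3$, in accordance with Proposition~\ref{prop:leading}.
\end{example}

\begin{example}
Fix $3\le i<p$ and let $m$ vary. The extensions constructed above all have $p$-class groups $(\Z/p^4)^{5p^n}\oplus(\Z/p^2)^{p^n}$, and they all have the same numbers $e_n^{(j)}$ for $j<i$. For $m=p^N+1$ both the period and the amplitude of the periodic term in $e_n^{(i)}$ tend to infinity with $N$. So neither can be bounded in terms of the orders of the lower central factors of smaller degree.
\end{example}

\end{document}
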